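\documentclass[twocolumn,amsmath,aps,amssymb,nofootinbib]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Black Hole Thermodynamics from the Area Operator:\\ Exact Solution and a Sharp Threshold at $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition sum of a black hole with equally spaced area levels diverges, and its thermodynamics is usually read from the imaginary part of an analytic continuation. We obtain this partition function without continuation, in every dimension $D\ge4$, from a probability distribution for the inverse temperature. We prove that the levels determine this distribution if and only if the entropy per level is below an explicit constant. In four dimensions, with the Bekenstein--Hawking entropy, the area quantum must be less than $8\pi l_P^2$, which for the noncommutative area operator means $\hbar\Theta<4l_P^2$. The same threshold holds for Kerr--Newman black holes, where the distribution is signed. For Schwarzschild black holes we find the optimal size of the remaining ambiguity, and we compute the temperature, entropy and evaporation time.
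\end{abstract}
\maketitle

\section{Introduction}

Many approaches to quantum gravity predict that geometry is discrete at the Planck scale. A simple way to model this, going back to Snyder \cite{snyder}, is to let the coordinates fail to commute. On a plane with $[\hat x_1,\hat x_2]=i\hbar\Theta$, the area of a disc has equally spaced eigenvalues \cite{vergara}.

Bekenstein proposed a spectrum of the same kind for the horizon of a black hole \cite{bekenstein}. The spacing is still disputed. State counting suggests $4l_P^2\ln g$ with $g$ an integer, for instance $g=2$ \cite{bm} or $g=3$ \cite{hod}, while other arguments give $8\pi l_P^2$ \cite{bekenstein,maggiore}. P\'erez-Pay\'an and Sabido \cite{ps} used the noncommutative spectrum to estimate the temperature, entropy and evaporation time of a large Schwarzschild black hole. A recent sequel treats a deformed phase space \cite{cms}.

The difficulty is the partition function. Ref.~\cite{ps} uses $Z=\frac12\sqrt\pi\,xe^{-x^2/4}$, with $x$ proportional to the inverse temperature. This is not the sum $\sum_ne^{-x\sqrt n}$, which exceeds one, and with black hole degeneracies $g^n$ the sum diverges. The expression is the case $g=e$ of a result of Kastrup \cite{k1}, who continued the sum from $g<1$ and kept the imaginary part. He found this part exactly for $D=4,5$ \cite{k1,k2} and by a saddle point for general $D$ \cite{k3}. He also noted that it gives a negative variance for the energy, and left the meaning of this open \cite{k3}. The prescription uses a whole family of fictitious degeneracies, so it does not tell us whether the levels of the actual black hole fix its thermodynamics.

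In this paper we give this question a precise form and answer it. We write the degeneracies as an average of Boltzmann factors, and show that Kastrup's function is the weight in this average. The weight is unique exactly when the entropy per level $t$ is smaller than
\begin{equation}
t_D=\pi\left[\sin\frac{\pi}{2(D-2)}\right]^{-\frac{D-2}{D-3}},\qquad t_4=2\pi .
\label{tD}
\end{equation}
The value $t=2\pi$ corresponds to Bekenstein's area quantum $8\pi l_P^2$.

Averaging Boltzmann factors is the idea of superstatistics \cite{beck}, and it is known that a bath of positive heat capacity cannot produce such an average \cite{davis}. Our uniqueness argument is of the type used for Carlson's theorem \cite{titch} and for generalized moment problems \cite{fuchs}, and the counterexamples imitate Stieltjes' oscillating densities. Related sharp results for Fourier transforms sampled on square-root sets appear in \cite{kns,lysen}. To our knowledge the threshold (\ref{tD}), the optimal bound above it, and their application to black holes are new.

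\section{The Area Operator and Its Thermal Representations}

We work in Planck units. The operator $\hat b=(\hat x_1+i\hat x_2)/\sqrt{2\Theta}$ obeys $[\hat b,\hat b^\dagger]=1$. Hence $\hat A=\pi(\hat x_1^2+\hat x_2^2)=2\pi\Theta(\hat b^\dagger\hat b+\frac12)$ has the eigenvalues \cite{vergara}
\begin{equation}
A_n=as_n,\qquad s_n=n+\tfrac12,\qquad a=2\pi\Theta ,
\end{equation}
with $n=0,1,\dots$. As in \cite{ps}, we identify them with horizon areas. For $D>4$ we assume the same spectrum with $a$ free, following \cite{k3}. Put
\begin{equation}
k=D-3,\qquad \nu=D-2,\qquad \rho=\nu/k\in(1,2].
\end{equation}
The mass of a Schwarzschild black hole is proportional to $A^{1/\rho}$, so
\begin{equation}
M_n=M_*z_n,\qquad z_n=s_n^{1/\rho},
\end{equation}
where $M_*$ is a constant, equal to $\sqrt{a/16\pi}$ for $D=4$. We write $M=M_*z$ for the mass and $x=M_*\beta$ for the inverse temperature.

The area operator does not fix the degeneracies. We take $g_n=e^{ts_n}$ with $t>0$. A common factor plays no role, so this includes $g^n$ with $t=\ln g$. The entropy and its derivative are
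\begin{equation}
S=tz^\rho=\lambda\frac A4,\qquad \frac{dS}{dM}=\lambda\beta_H,\qquad \lambda=\frac{4t}{a},
\end{equation}
where $\beta_H$ is the inverse Hawking temperature. The Bekenstein--Hawking law is the case $\lambda=1$. For $D=4$ it gives $t=\pi\Theta/2$.

When the black hole exchanges energy with a small system, the relative weight of the levels $l$ and $n$ is $g_l/g_n$. This is the factor that enters detailed balance and the tunneling rate of \cite{pw}. It is not a Boltzmann factor, because $S(M)$ is not linear. We ask instead that it be an average of Boltzmann factors,
\begin{equation}
\frac{g_l}{g_n}=\left\langle e^{-\beta(M_n-M_l)}\right\rangle_n\quad\text{for all } l .
\label{balance}
\end{equation}
A small system coupled to the black hole is then in a mixture of Gibbs states.

Write the distribution of $x$ in (\ref{balance}) as $g_n^{-1}e^{xz_n}d\mu(x)$. The condition becomes independent of the reference level, and reads
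\begin{equation}
\int_{\mathbb R} e^{xz_n}\,d\mu(x)=g_n\quad\text{for all } n .
\label{moments}
\end{equation}
We call a positive solution $\mu$ a \emph{temperature law}. We also need a wider class. A \emph{thermal representation} is a real, possibly signed, measure that obeys (\ref{moments}) for all $n$ beyond some $n_0$, with bounded cancellations:
\begin{equation}
\int e^{xz_n}\,d|\mu|(x)\le Kg_n,\qquad n\ge n_0 .
\label{cancel}
\end{equation}
Every temperature law is a thermal representation with $K=1$ and $n_0=0$.

If $d\mu=w(x)dx$, we define the partition function by
\begin{equation}
Z=\frac{\pi x}{t}\,w(x).
\label{Zdef}
\end{equation}
The reason is that if $\int we^{xz}dx=e^{ts}$ with $s=z^\rho$, then $\pi^{-1}\int Ze^{xz}dx$ is the smoothed density of states $e^{ts}ds/dz$. This has the form of the usual inversion of a partition function, with the $\beta$ contour along the real axis.

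\section{Black Hole Thermodynamics from the Area Levels}

We first solve (\ref{moments}) and decide when the solution is unique. We then compute the thermodynamic quantities. The letter $C$ denotes constants that may depend on $t$, $D$ and the other fixed parameters.

\emph{Existence.} For $u>0$ define
\begin{equation}
f_c(x)=\frac1{2\pi i}\int_{u-i\infty}^{u+i\infty}e^{cz^\rho-xz}\,dz .
\label{fc}
\end{equation}
For $c=t>0$ this is a stable probability density of index $\rho$. We use the following standard facts about it \cite{zolotarev}. It is smooth and strictly positive, and
\begin{equation}
\int e^{xz}f_t(x)\,dx=e^{tz^\rho},\qquad \re z\ge0 .
\label{laplace}
\end{equation}
For $D=4$ it is the Gaussian $(4\pi t)^{-1/2}e^{-x^2/4t}$. For $D>4$ it behaves as $t|x|^{-1-\rho}/\Gamma(-\rho)$ when $x\to-\infty$. When $x\to+\infty$, put $x=\rho tu^{\rho-1}$ and $\sigma=tu^\rho$. The saddle point at $z=u$ gives
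\begin{equation}
f_t(x)=\frac{u\,e^{-\sigma/k}}{\sqrt{2\pi\rho\sigma/k}}\left[1+\frac{c_1}{\sigma}+O(\sigma^{-2})\right],
\label{saddle}
\end{equation}
with $c_1=(\nu-2)(\nu+1)/24\nu$. The expansion may be differentiated, since $f_t'$ is the same integral with an extra factor $-z$.

By (\ref{laplace}), $f_t\,dx$ is a temperature law. The cumulants of $\beta$ at level $n$ are the derivatives of $S(M)$ at $M_n$. In particular
\begin{equation}
\langle\beta\rangle_n=\lambda\beta_H(M_n),\qquad
\frac{\langle\beta^2\rangle_n-\langle\beta\rangle_n^2}{\langle\beta\rangle_n^2}=\frac1{\nu S(M_n)} .
\label{mean}
\end{equation}
Both relations are exact at every level. Negative $\beta$ has probability at most $e^{-S}$, because $e^{xz}\le1$ for $x<0$.

\emph{Uniqueness.} For $s=|s|e^{i\psi}$ with $|\psi|\le\pi/2$, let
\begin{equation}
\Lambda(s)=(\re s^{1/\rho})^\rho=|s|\cos^\rho(\psi/\rho).
\end{equation}
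This function is homogeneous of degree one and smooth in $\psi$, so it is Lipschitz. Concavity of $\ln\cos$ gives $\Lambda(s)\ge\re s$.

Let $\mu$ be any thermal representation and put $F(z)=\int e^{xz}d\mu$. For $z_n\le u\le z_{n+1}$ we have $e^{xu}\le e^{xz_n}+e^{xz_{n+1}}$. By (\ref{cancel}), $F$ is therefore holomorphic for $\re z>z_{n_0}$, and
\begin{equation}
|F(z)|\le K(1+e^t)\,e^{t(\re z)^\rho}.
\label{Fbound}
\end{equation}
With $N=n_0+1$, the function $G(s)=F(s^{1/\rho})-e^{ts}$ is then holomorphic on $\re s\ge N$ and satisfies
\begin{equation}
|G(s)|\le Be^{t\Lambda(s)},\qquad G(s_n)=0\quad(n\ge N),
\label{G}
\end{equation}
where $B=1+K(1+e^t)$. The argument that follows uses only (\ref{G}).

The quotient $H(\zeta)=G(N+\zeta)/\cos\pi\zeta$ is holomorphic on $\re\zeta\ge0$. Outside the discs of radius $1/4$ around the half-integers, $|\cos\pi\zeta|$ is at least a constant times $e^{\pi|\im\zeta|}$. Since $\Lambda$ is Lipschitz, we obtain
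\begin{equation}
|H(\zeta)|\le CB\,e^{t\Lambda(\zeta)-\pi|\im\zeta|}
\label{H}
\end{equation}
outside the discs. The maximum principle extends the bound to their interiors.

For $0<\psi<\pi/2$ define
\begin{equation}
h(\psi)=\frac{t\cos^\rho(\psi/\rho)-\pi\sin\psi}{\cos\psi}.
\end{equation}
By (\ref{H}), $H(\zeta)e^{-h(\psi)\zeta}$ is of exponential type and is bounded by $CB$ on the rays $\arg\zeta=\pm\psi$. These rays enclose an angle smaller than $\pi$, so the Phragm\'en--Lindel\"of theorem \cite{titch} gives
\begin{equation}
|H(\zeta)|\le CB\,e^{h(\psi)\zeta},\qquad \zeta>0 .
\label{PL}
\end{equation}
The constant does not depend on $\psi$.

Since $\cos(\pi/2\rho)=\sin(\pi/2\nu)$, the numerator of $h$ tends to $\pi(t/t_D-1)$ as $\psi\to\pi/2$. If $t<t_D$, then $h\to-\infty$ and $H$ vanishes identically. Thus $F(z)=e^{tz^\rho}$ on a half-plane, and uniqueness of the two-sided Laplace transform gives $d\mu=f_t\,dx$.

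Now let $t\ge t_D$. Define $\phi$ and $\gamma$ by
\begin{equation}
t=\frac{\pi}{\sin\phi\,\cos^{1/k}(k\phi)},\qquad \gamma=\pi\cot\phi ,
\label{phi}
\end{equation}
with $0<\phi\le\pi/2\nu$. The logarithmic derivative of the first expression is $-\cos\nu\phi/(\sin\phi\cos k\phi)$. It therefore decreases from $\infty$ to $t_D$ on this interval, and $\phi$ is well defined. Clearly $\gamma<t$.

For $t>t_D$ choose $\psi=\nu\phi$. Then $t\cos^\rho(\psi/\rho)=\pi\cos k\phi/\sin\phi$, and expanding $\cos k\phi=\cos(\nu\phi-\phi)$ gives $h(\psi)=\gamma$. For $t=t_D$, l'H\^opital's rule gives $h\to\pi\tan(\pi/2\rho)=\gamma$ as $\psi\to\pi/2$. In both cases (\ref{PL}) implies
\begin{equation}
|G'(s_n)|=\pi|H(s_n-N)|\le CB\,e^{\gamma s_n}.
\label{Gprime}
\end{equation}
This controls the mean inverse temperature, because $\langle x\rangle_n=F'(z_n)/g_n$ and hence
\begin{equation}
\frac{\langle\beta\rangle_n}{\lambda\beta_H(M_n)}-1=\frac{G'(s_n)}{t\,e^{ts_n}} .
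\label{dev}
\end{equation}

\emph{Failure of uniqueness.} We now show that (\ref{Gprime}) is attained by positive measures. Let $t\ge t_D$ and
\begin{equation}
c=\gamma+i\pi=\frac{\pi e^{i\phi}}{\sin\phi}.
\end{equation}
Since $\phi<\pi/2k$, both angles $\rho\pi/2\pm\phi$ lie in $(\pi/2,3\pi/2)$. So $\re(cz^\rho)<0$ in narrow sectors around the two imaginary half-axes. The integral (\ref{fc}) thus converges absolutely, is independent of $u\ge0$, and is continuous in $x$. We claim that
\begin{equation}
|f_c(x)|\le Cf_t(x)\quad\text{for all real }x .
\label{dom}
\end{equation}
As $f_t>0$, it suffices to check the two tails.

On the line $z=u(1+i\tan\theta)$ we have $\re(cz^\rho)=u^\rho q(\theta)$, where
\begin{align}
q(\theta)&=|c|\,\frac{\cos(\rho\theta+\phi)}{\cos^\rho\theta},\\
q'(\theta)&=-\rho|c|\,\frac{\sin(\phi+\theta/k)}{\cos^{\rho+1}\theta}.
\end{align}
The only critical point in $(-\pi/2,\pi/2)$ is a nondegenerate maximum at $\theta=-k\phi$. Its value is $|c|\cos^{-1/k}(k\phi)$, which equals $t$ by (\ref{phi}). At the endpoints $q$ tends to $-\infty$ like $-|\tan\theta|^\rho$. For $u\ge1$, Laplace's method gives
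\begin{align}
|f_c(x)|&\le\frac{ue^{-xu}}{2\pi}\int_{-\pi/2}^{\pi/2}e^{u^\rho q(\theta)}\frac{d\theta}{\cos^2\theta}\nonumber\\
&\le Cu^{1-\rho/2}e^{tu^\rho-xu}.
\end{align}
Choosing $x=\rho tu^{\rho-1}$ and comparing with (\ref{saddle}) proves (\ref{dom}) as $x\to+\infty$.

For $D=4$ both functions are even, and the claim follows. For $D>4$ and $x<0$, set $u=0$ and tilt the two half-axes into the left half-plane by a small angle $\eta$, keeping $\re(cz^\rho)\le0$. The integral of $e^{-xz}$ alone vanishes on this contour, and $|e^{cz^\rho}-1|\le|c||z|^\rho$ there. Therefore
\begin{equation}
|f_c(x)|\le\frac{|c|}\pi\int_0^\infty r^\rho e^{-r|x|\sin\eta}dr=C|x|^{-1-\rho}.
\end{equation}
This is the decay rate of $f_t$, so (\ref{dom}) is proved.

By (\ref{dom}), $e^{xu}f_c(x)$ is integrable for $u>0$, and Fourier inversion gives $\int e^{xz}f_c\,dx=e^{cz^\rho}$. For all small real $\epsilon$ the density
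\begin{equation}
w_\epsilon=f_t+\epsilon\re f_c
\label{weps}
\end{equation}
is positive and has $G(s)=\epsilon e^{\gamma s}\cos\pi s$. This vanishes at every level, so $w_\epsilon$ is a temperature law. Moreover $|G'(s_n)|=\pi|\epsilon|e^{\gamma s_n}$. Together with (\ref{Gprime}) and (\ref{dev}), this proves our main result.

\begin{theorem}
Let $D\ge4$ and $t>0$.

(i) The stable density $f_t$ is a temperature law, and it satisfies (\ref{mean}).

(ii) If $t<t_D$, it is the only thermal representation.

(iii) If $t\ge t_D$, there are infinitely many temperature laws. With $\gamma$ given by (\ref{phi}), there are constants $C_1,C_2>0$, depending only on $t$ and $D$, such that for all $n\ge1$
\begin{equation}
C_1\le e^{(t-\gamma)n}\sup_\mu\left|\frac{\langle\beta\rangle_n}{\lambda\beta_H(M_n)}-1\right|\le C_2 .
\end{equation}
The supremum runs over all temperature laws.
\end{theorem}

For $D=4$ the exponent is $t-\gamma=\frac12(t-\sqrt{t^2-4\pi^2})$. With $\lambda=1$, uniqueness holds precisely when
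\begin{equation}
a<8\pi l_P^2,\qquad\text{that is,}\qquad \hbar\Theta<4l_P^2 .
\end{equation}
This includes the integer degeneracies $2\le g\le535$. At $a=8\pi$, Eqs.~(\ref{Zdef}) and (\ref{weps}) give, after rescaling $\epsilon$,
\begin{equation}
Z\propto\beta e^{-\beta^2/16\pi}\left[1+\epsilon\cos\left(\frac{\beta^2}{16\pi}-\frac\pi8\right)\right].
\label{example}
\end{equation}
Every $|\epsilon|<1$ reproduces all the degeneracies, yet $-\partial_\beta\ln Z$ depends on $\epsilon$ already at leading order in $\beta$.

Uniqueness does not depend on the exact form of $g_n$. If $\limsup n^{-1}\ln g_n<t_D$, the difference of the transforms of two thermal representations obeys (\ref{G}) with some $t<t_D$. So there is at most one representation, whatever logarithmic corrections the entropy has.

\emph{Charge and rotation.} Let $D=4$, and fix the charge $Q$ and angular momentum $J$, not both zero. Keep $A=as$ and $g_n=e^{ts_n}$ for the levels above extremality. The Kerr--Newman mass formula \cite{cr} is
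\begin{equation}
z^2=s+\frac{8\pi Q^2}{a}+\frac{16\pi^2(Q^4+4J^2)}{a^2s}.
\end{equation}
On the outer horizon branch, $s(z)-z^2$ is holomorphic at infinity. Hence, for any $c$,
\begin{equation}
e^{cs(z)}=e^{cz^2}\sum_{j\ge0}h_jz^{-j},\qquad |h_j|\le Cr_0^j ,
\end{equation}
for some $r_0$. For $\re c>0$ define
\begin{equation}
W_c(x)=h_0f_c(x)+\sum_{j\ge1}h_j\int_0^\infty\frac{y^{j-1}f_c(x+y)}{(j-1)!}\,dy .
\end{equation}
For $z\ge2r_0$, termwise integration gives $\int e^{xz}W_c\,dx=e^{cs(z)}$ and $\int e^{xz}|W_c|\,dx\le C\int e^{xz}|f_c|\,dx$. Since $s(z)=z^2+O(1)$, it follows that $W_t$ is a thermal representation. If $t\ge2\pi$, then by (\ref{dom}) so is $W_t+\epsilon\re W_{\gamma+i\pi}$.

Conversely, take any representation. It obeys (\ref{Fbound}) with a different constant. Because $z(s)=\sqrt s+O(|s|^{-1/2})$, we have $(\re z(s))^2=\Lambda(s)+O(1)$. So $G(s)=F(z(s))-e^{ts}$ satisfies (\ref{G}) for large $N$ and some $B$, and it vanishes when $t<2\pi$. We have shown the following.

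\begin{theorem}
At fixed $Q$ and $J$, a Kerr--Newman black hole has the thermal representation $W_t$. It is unique if and only if $t<2\pi$.
\end{theorem}

Signed measures are necessary here. If $W_t$ were nonnegative, its Laplace integral would converge down to the first real singularity of $e^{ts(z)}$, by Landau's theorem \cite{widder}. Then $s(z)$ would be convex above extremality. This is impossible, since $s'(z)\to+\infty$ there.

\emph{Temperature and entropy.} We return to the Schwarzschild case, with $Z=\pi xf_t(x)/t$, and first identify this function with Kastrup's. Let $p_x(v)$ be the one-sided stable density, defined by $e^{-xs^{1/\rho}}=\int_0^\infty p_x(v)e^{-vs}dv$. Summing a geometric series as in \cite{k1,k2}, we get for $t<0$
\begin{equation}
\sum_ne^{ts_n-xz_n}=\int_0^\infty\frac{p_x(v)\,dv}{2\sinh\frac12(v-t)} .
\end{equation}
Continued to $t+i0$ with $t>0$, this has imaginary part $\pi p_x(t)$. Zolotarev's duality \cite{zolotarev} states that $p_x(t)=xf_t(x)/t$ for $x>0$. So the imaginary part equals $Z$ exactly, in every dimension. For $D=4$ and $t=1$ it is the function used in \cite{ps}.

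This accounts for the negative variance found in \cite{k1,k3}. The function $Z$ is a weight for $\beta$ at fixed mass, and the actual fluctuation is the positive one in (\ref{mean}). Indeed, $(t/\pi)Ze^{\beta M-S}$ is the probability density of $\ln\beta$ at mass $M$. The canonical equation $M=-\partial_\beta\ln Z$ locates its maximum, and reads
\begin{equation}
z=-\frac1x-\frac{f_t'(x)}{f_t(x)},\qquad x>0.
\label{canon}
\end{equation}

The density $f_t$ is unimodal and is log-concave to the right of its mode (see \cite{sy}, Theorem 1.3(xii), and its use in \cite{fs}). If $z>0$, Eq.~(\ref{canon}) forces $f_t'<0$, so $x$ lies to the right of the mode. In that region the right-hand side has derivative at least $1/x^2$, and it runs from negative values to $+\infty$. Hence every mass $M>0$ has exactly one canonical inverse temperature $\beta_c$, which increases with $M$. The heat capacity is negative at all masses and in all dimensions.

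For large masses, (\ref{saddle}) gives
\begin{equation}
\ln Z=-\frac\sigma k+\frac12\ln\frac{\pi\nu\sigma}{2t^2}+\frac{c_1}\sigma+O(\sigma^{-2}),
\end{equation}
where $\sigma\propto x^\nu$. Put $\sigma=S(1+\xi)$, so that $xz=\rho S(1+\xi)^{1/\nu}$. The part of $\ln Z+xz$ that depends on $\xi$ is $\xi/2-S\xi^2/2\nu$ to leading order, and the maximum is at $\xi=\nu/2S+O(S^{-2})$. The temperature and the canonical entropy $S_c=\ln Z+\beta_cM$ follow:
\begin{align}
\beta_c&=\lambda\beta_H\left[1+\frac1{2S}+O(S^{-2})\right],\label{betac}\\
S_c&=S+\frac12\ln\frac{\pi\nu S}{2t^2}+\frac{4\nu^2-\nu-2}{24\nu S}+O(S^{-2}).\label{Sc}
\end{align}
For $D=4$ these agree with \cite{k1}, and they correct the sign of the temperature shift in \cite{ps}. The shift is the difference between the peak of the distribution and its mean. The logarithm measures the height of the peak, whose relative width is $(\nu S)^{-1/2}$.

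\emph{Evaporation time.} Here a dynamical assumption is needed. As in \cite{ps} we use the black body law, but we distribute the emission over the allowed lines \cite{bm,khrip}. The black hole jumps from level $n$ to level $n-j$, with $1\le j\le n$, at the rate
\begin{equation}
P_{nj}=\kappa A_n\frac{\omega_{nj}^{D-2}\,(\omega_{nj}-\omega_{n,j-1})}{e^{jt}-1}.
\label{rates}
\end{equation}
Here $\omega_{nj}=M_n-M_{n-j}$, and $\kappa$ is a constant. The Bose factor is built from $\langle e^{-\beta\omega_{nj}}\rangle_n=e^{-jt}$, which is the same for every temperature law. Let $\tau_0(M)$ be the usual lifetime, obtained from $\dot M=-\kappa\Gamma(D)\zeta(D)A\beta_H^{-D}$. For photons in four dimensions, $\kappa=1/4\pi^2$ and $\tau_0=5120\pi M^3$.

Put $V_l=s_l^{1+1/\nu}$, and note that $dM/ds=(M_*/\rho)s^{-1/\nu}$. For $j\le l/2$, each finite difference in $P_{lj}(V_l-V_{l-j})$ equals its linear approximation up to a factor $1+O(j/l)$. The terms with $j>l/2$ are exponentially small. Therefore
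\begin{equation}
\sum_jP_{lj}(V_l-V_{l-j})=K_0L\,[1+O(1/l)],
\label{drift}
\end{equation}
with $K_0=\kappa a(1+1/\nu)(M_*/\rho)^{D-1}$ and $L=\sum_{j\ge1}j^{D-1}/(e^{jt}-1)$.

Start at level $n$, and let $v_l$ be the mean time spent at level $l\ge1$. The mean time to reach the ground state is $\tau_n=\sum_lv_l$. Each level is visited at most once, so $v_l\le1/P_{l1}=O(l^{1/\nu})$. The mean number of jumps $l\to l-j$ is $v_lP_{lj}$. Adding up the decrements of $V$ and using (\ref{drift}), we find
\begin{equation}
V_n-V_0=K_0L\tau_n+O(n^{1/\nu}).
\end{equation}
For continuous emission at inverse temperature $\lambda\beta_H$, the same calculation gives $\dot V=-K_0\Gamma(D)\zeta(D)t^{-D}$, and the lifetime is $\lambda^D\tau_0$. Comparing the two,
\begin{equation}
\tau_n=\frac{\lambda^D\tau_0(M_n)}{R_D}\left[1+O\!\left(\frac1n\right)\right],\quad R_D=\frac{t^DL}{\Gamma(D)\zeta(D)} .
\label{tau}
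\end{equation}

For $D=4$ put $y=t/2\pi=\lambda\Theta/4$. The Eisenstein series $E_4(iy)=1+240L$ satisfies $E_4(i/y)=y^4E_4(iy)$. Hence
\begin{equation}
R_4(y)=y^4[E_4(iy)-1]=1-y^4+\sum_{j\ge1}\frac{240\,j^3}{e^{2\pi j/y}-1},
\end{equation}
and $1-R_4(y)=y^4[1-R_4(1/y)]$. The self-dual point $y=1$ coincides with the threshold of Theorem 1. The classical value $E_4(i)=3\Gamma(\frac14)^8/(2\pi)^6$ gives $R_4(1)\approx0.456$.

For $y\ge1$ every term of $t^4L$ decreases with $t$, so $R_4<1$. The duality extends this inequality to $y<1$. Thus the discrete spectrum always lengthens the life of a large black hole in this model. With $\lambda=1$, the ratio $\tau_n/\tau_0$ tends at large $n$ to $1+(\Theta/4)^4+\cdots$ for small $\Theta$, and to about $2.19$ at $\Theta=4$. At fixed $t$, as in \cite{ps}, $\lambda\propto1/\Theta$ and (\ref{tau}) scales as $\Theta^{-4}$ at fixed mass. This replaces the $\Theta^{-3/2}$ stated there.

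\section{Conclusions}

We have obtained the partition function of a black hole with equally spaced area levels directly from its degeneracies. For a Schwarzschild black hole in any dimension it is given by a probability distribution of the inverse temperature, whose mean is exactly $\lambda\beta_H$. The levels single out this distribution if and only if $t<t_D$. In four dimensions, with the Bekenstein--Hawking entropy, this means $\hbar\Theta<4l_P^2$, and charge and rotation do not move the threshold. At and above it the partition function is ambiguous, as (\ref{example}) shows, while the mean inverse temperature of a Schwarzschild black hole is still fixed up to an exponentially small error of optimal order. The temperature, entropy and evaporation time are given by (\ref{betac}), (\ref{Sc}) and (\ref{tau}).

These are statements about the assumed spectrum and about the notion of temperature in (\ref{balance}). They do not exclude the spacing $8\pi l_P^2$. They show that it is the smallest spacing at which the levels no longer determine that notion. The evaporation time also depends on the rates (\ref{rates}), which omit greybody factors, and Theorems 1 and 2 are independent of those rates.

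\end{document}
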